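\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
 The exact region of uniqueness of positive radial solutions\\
 to the super-critical Brezis-Nirenberg problem in an annulus
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent{\bf Abstract.}
For every $N\ge3$ and every $p>(N+2)/(N-2)$, we determine the annuli $a<|x|<b$ in which the Dirichlet problem for $\Delta u+\lambda u+u^p=0$, $\lambda>0$, has a unique positive radial solution. Uniqueness fails precisely in a curvilinear triangle of the $(a,b)$-plane, bounded by two decreasing analytic arcs. There are exactly two solutions on the arcs. Between them there are at least three, and exactly two of these have radial Morse index one. We also enclose the triangle in an explicit region and find the asymptotic behavior of its width as $p\to\infty$.

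\section{Introduction}

Let $A(a,b)=\{x\in\mathbb{R}^N: a<|x|<b\}$, where $0<a<b<\infty$. This paper is concerned with positive radial solutions of
\[
 \Delta u+\lambda u+u^p=0\ \text{ in }A(a,b),\qquad u=0\ \text{ on }\partial A(a,b),
\]
where $\lambda>0$ and $p>1$. By a scaling which multiplies all radii by $\sqrt\lambda$, we may take $\lambda=1$, and we do so throughout. The problem is then
\begin{equation}\label{A}
 \left\{
 \begin{array}{l}
  u''+\dfrac{N-1}{r}u'+u+u^p=0,\quad r\in(a,b),\\[2ex]
  u(a)=u(b)=0.
 \end{array}\right.
\end{equation}
It has a positive solution if and only if $b<\overline b(a)$, where $\overline b(a)$ is the outer radius for which the first Dirichlet eigenvalue of the annulus equals $1$. The \emph{index} of a solution $u$ is the number of negative Dirichlet eigenvalues of $-\Delta-1-pu^{p-1}$ on radial functions. We call $u$ \emph{degenerate} if $0$ is a radial eigenvalue.

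For $N\ge3$ and $p>(N+2)/(N-2)$, put
\[
 \alpha=\frac{2(N-1)}{p+3},\quad \sigma=\frac{(N-1)(p-1)}{p+3}>1,\quad
 L=\alpha(N-2-\alpha),\quad r_0=\sqrt{\frac{\sigma-1}{\sigma}L}.
\]
The question of uniqueness for \eqref{A} goes back to Ni and Nussbaum \cite{NN}, who showed that it can fail for super-critical exponents. In general dimensions the following is known.

\medskip
\noindent{\bf Theorem A (Yao, Li and Chen \cite[Theorem 1.1]{YLC}).}
{\it Let $N\ge3$ and $0<a<b<\overline b(a)$. The positive solution of \eqref{A} is unique if $p\le(N+2)/(N-2)$, and also if $p>(N+2)/(N-2)$ and $r_0\notin(a,b)$.}
\medskip

For $N=3$, where $\overline b(a)=a+\pi$, Shioji and Watanabe proved uniqueness when $p>5$ and $a+b\ge\pi$; see \cite[Theorem B]{STW}. This range was later enlarged.

\medskip
\noindent{\bf Theorem B (Shioji, Tanaka and Watanabe \cite[Theorem 1.2]{STW}).}
{\it Let $N=3$, $p>5$ and $0<a<r_0<b<a+\pi$. The positive solution of \eqref{A} is unique if}
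\[
 b\ge a+\pi-\arctan\frac{2(p+3)a}{p-5}\quad\text{\it or}\quad
 a+b\le 2r_0+\arccos\Bigl(-\sqrt{\frac{p-5}{p+3}}\Bigr).
\]

Non-uniqueness is related to the problem in a ball,
\begin{equation}\label{B}
 u''+\frac{N-1}{r}u'+u+u^p=0,\quad r\in(0,b),\qquad u'(0)=u(b)=0.
\end{equation}
Let $j$ be the first positive zero of the Bessel function $J_{(N-2)/2}$, so that $\overline b(a)\to j$ as $a\to0$. The radii $b$ for which \eqref{B} has a positive solution form an interval whose supremum is $j$ and is not attained (see \cite[Appendix]{STW}). We denote its infimum by $\underline b$.

\medskip
\noindent{\bf Theorem C (Shioji, Tanaka and Watanabe \cite[Theorem 1.4]{STW}).}
{\it Let $N\ge3$ and $p>(N+2)/(N-2)$. If $b$ is such that \eqref{B} has a positive solution, then \eqref{A} has at least three positive solutions for all sufficiently small $a>0$.}
\medskip

These theorems leave a set of annuli undecided in every dimension. Our main result is a necessary and sufficient condition for uniqueness.

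\begin{theorem}\label{main}
Let $N\ge3$ and $p>(N+2)/(N-2)$. There exist numbers $0<a_*<r_0<b_*$ and real analytic functions $b_-<b_+$ on $(0,a_*)$ satisfying
\[
 b_\pm'<0,\qquad \lim_{a\to0}b_-(a)=\underline b,\qquad \lim_{a\to0}b_+(a)=j,\qquad \lim_{a\to a_*}b_\pm(a)=b_*,
\]
such that the following hold for $0<a<b<\overline b(a)$.
\begin{enumerate}
\item[(i)] If $a\ge a_*$, or if $a<a_*$ and $b\notin[b_-(a),b_+(a)]$, then \eqref{A} has exactly one positive solution. It has index one, and it is degenerate if and only if $(a,b)=(a_*,b_*)$.
\item[(ii)] If $a<a_*$ and $b\in\{b_-(a),b_+(a)\}$, then \eqref{A} has exactly two positive solutions. Both have index one, and exactly one is degenerate.
\item[(iii)] If $a<a_*$ and $b_-(a)<b<b_+(a)$, then \eqref{A} has at least three positive solutions. Exactly two of them have index one, and these two are nondegenerate.
\end{enumerate}
\end{theorem}

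Reading Theorem \ref{main} with the outer radius fixed gives the following.

\begin{corollary}\label{cor}
Let $N\ge3$, $p>(N+2)/(N-2)$ and $b>0$. The set of $a\in(0,b)$ for which \eqref{A} has more than one positive solution is
\begin{enumerate}
\item[(i)] empty, if $b\le b_*$ or $b\ge j$;
\item[(ii)] the interval $[b_-^{-1}(b),b_+^{-1}(b)]$, if $b_*<b<\underline b$;
\item[(iii)] the interval $(0,b_+^{-1}(b)]$, if $\underline b\le b<j$.
\end{enumerate}
\end{corollary}

Thus the converse of Theorem C holds for $b\ne\underline b$. Case (ii) always occurs, so uniqueness also fails for some outer radii for which \eqref{B} has no positive solution.

We do not have closed formulas for $b_\pm$, but they can be located by means of the linear equation
\begin{equation}\label{lin}
 \phi''+\frac{N-1}{r}\phi'+\phi=0.
\end{equation}
For $0<\rho<\sqrt L$, let $\phi_\rho^\pm$ be the solutions of \eqref{lin} with
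\[
 \phi(\rho)=1,\qquad \rho\phi'(\rho)=-\alpha\pm\sqrt{L-\rho^2}.
\]
Let $\hat a(\rho)$ be the largest zero of $\phi^+_\rho$ in $(0,\rho)$, or $0$ if there is none. Let $\hat b(\rho)$ be the smallest zero of $\phi^-_\rho$ in $(\rho,\infty)$.

\begin{theorem}\label{explicit}
Let $N\ge3$ and $p>(N+2)/(N-2)$. Then $a_*<\hat a(r_0)$ and $b_*>\hat b(r_0)$. For each $a\in(0,a_*)$, the equation $\hat a(\rho)=a$ has exactly two roots $\rho_1<r_0<\rho_2$, and
\[
 \hat b(\rho_2)<b_-(a)<b_+(a)<\hat b(\rho_1).
\]
\end{theorem}

Theorems \ref{main} and \ref{explicit} contain Theorem B and the super-critical part of Theorem A; see Remark \ref{compare}. The bound for $a_*$ is asymptotically sharp.

\begin{theorem}\label{largep}
Let $N\ge3$. As $p\to\infty$,
\[
 a_*\sim\hat a(r_0)\sim (N-2)\sqrt{\frac2p}\,\Bigl(\frac{2}{(N-2)p}\Bigr)^{\frac1{2(N-2)}}.
\]
In particular $a_*/r_0\to0$, and $a_*\sim2/p$ when $N=3$.
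\end{theorem}

\begin{remark}
(i) For $N=3$ we have $r_0=\sqrt{2(p-5)}/(p+3)$ and
\[
 \hat a(r_0)=r_0-\arctan\frac{\sqrt{2(p-5)}}{p-1+\sqrt{2(p+3)}}.
\]
For example, let $p=7$. Theorems A and B give uniqueness for all admissible $b$ when $a\ge0.2$, while Theorems \ref{main} and \ref{explicit} give it when $a\ge0.0113$.

(ii) We do not determine the number of solutions of higher index in case (iii) of Theorem \ref{main}. By \cite[Theorem 1.7]{STW}, this number is unbounded as $(a,b)$ varies if $p$ is below the Joseph-Lundgren exponent.
\end{remark}

We prove Theorem \ref{main} by describing the whole set of degenerate solutions of index one. The main step is Proposition \ref{cusp}: at such a solution, if the second derivative of the shooting function vanishes, then its third derivative and a mixed second derivative are both positive.

Several tools come from earlier work. The change of variables and the energy $E$ below are those of Kwong and Li \cite{KL}. Lemma \ref{record} is an intersection argument in the spirit of Kabeya and Tanaka \cite{KT}. Computing the direction of a turning point from the linearized equation is a standard method for exact multiplicity; see Korman, Li and Ouyang \cite{KLO}. For equations with combined powers in $\mathbb{R}^3$, Song and Zou \cite{SZ} obtain transversality at doubly degenerate solutions from a modified second variation, and the second half of the proof of Proposition \ref{cusp} is of a similar nature. The multiplier in Section 3 is due to Shioji and Watanabe; see \cite[Section 4]{STW}.

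Theorems \ref{main}, \ref{explicit} and \ref{largep} are proved in Sections 2, 3 and 4, respectively. The Appendix contains the routine facts about the shooting function.

\section{Proof of Theorem \ref{main}}

From now on $N\ge3$ and $p>(N+2)/(N-2)$. Put
\[
 t=T(r):=-\frac{r^{1-\sigma}}{\sigma-1},\qquad v(t)=r^\alpha u(r),\qquad \nu=\frac{\alpha}{\sigma-1}.
\]
Since $\sigma+2\alpha=N-1$ and $2\sigma=(p-1)\alpha$, the equation in \eqref{A}, extended oddly in $u$, becomes
\begin{equation}\label{v}
 v''+g(t)v+|v|^{p-1}v=0,\qquad t<0,
\end{equation}
where
\begin{equation}\label{g}
 g(t)=r^{2\sigma-2}(r^2-L)=\bigl((\sigma-1)|t|\bigr)^{-2-\frac2{\sigma-1}}-\frac{\nu(\nu+1)}{t^2}.
\end{equation}
Let $t_0=T(r_0)$. Then $g<0$ on $(-\infty,t_0]$, and
\begin{equation}\label{gprop}
 g'<0\ \text{ on }(-\infty,t_0),\qquad g'>0\ \text{ on }(t_0,0),\qquad tg'+2g<0.
\end{equation}
The energy of a solution of \eqref{v} satisfies
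\begin{equation}\label{E}
 E:=v'^2+gv^2+\frac2{p+1}|v|^{p+1},\qquad E'=g'v^2 .
\end{equation}

For $c=T(a)<0$ and $\tau\in\mathbb{R}$, let $v(t;c,\tau)$ be the solution of \eqref{v} with
\[
 v(c)=0,\qquad v'(c)=e^{-\tau},
\]
and let $D(c,\tau)$ be its first zero to the right of $c$. Positive solutions of \eqref{A} correspond to the roots $\tau$ of $D(c,\tau)=T(b)$. When the point $(c,\tau)$ is fixed we write $d=D(c,\tau)$. Let $\mu_1<\mu_2<\cdots$ be the Dirichlet eigenvalues of $-\mathcal L$ on $(c,d)$, where
\[
 \mathcal L=\frac{d^2}{dt^2}+g+pv^{p-1}.
\]
They are continuous in $(c,\tau)$, and the index is the number of negative ones. Since $\mathcal Lv=(p-1)v^p$, we have $\mu_1<0$. Put $\overline d(c)=T(\overline b(a))$. The next lemma is proved in the Appendix.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(i)] Solutions of \eqref{v} exist on $(-\infty,0)$, and $D(c,\tau)$ exists and is less than $\overline d(c)$.
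\item[(ii)] The following hold locally uniformly in $c$. As $\tau\to\infty$, $D\to\overline d(c)$ and $\mu_2$ has a positive limit. As $\tau\to-\infty$, $D\to c$ and $E\to\infty$ uniformly on compact subsets of $(-\infty,0)$.
\item[(iii)] Let $\tilde v(x)=v(c+(D-c)x;c,\tau)$. The map $(c,\tau)\mapsto(D,\tilde v)\in\mathbb{R}\times C^2[0,1]$ is real analytic.
\end{enumerate}
\end{lemma}

Write $w_k=\partial_\tau^kv$ on $(c,d)$, and $w=w_1$. If $k\le3$ and $\partial_\tau^iD=0$ for $1\le i<k$ at a given point, then $w_k=\partial_\tau^k\tilde v-xv'\,\partial_\tau^kD$ there. Hence, in this case,
\begin{equation}\label{bc}
 w_k\in C^2[c,d],\qquad w_k(c)=0,\qquad w_k(d)=-v'(d)\,\partial_\tau^kD .
\end{equation}
We have $\mathcal Lw=0$ and $w'(c)<0$. By Sturm's theorem, the index is the number of zeros of $w$ in $(c,d)$. Therefore \eqref{bc} shows that
\begin{equation}\label{sign}
 \operatorname{sgn}D_\tau=\operatorname{sgn}\mu_2\quad\text{wherever }\mu_3>0 .
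\end{equation}

\begin{lemma}\label{record}
Suppose that $D(c,\tau)\le D(c,\tau_0)$ for all $\tau<\tau_0$, or that $D(c,\tau)\ge D(c,\tau_0)$ for all $\tau>\tau_0$. Then $\mu_2(c,\tau_0)\ge0$.
\end{lemma}

\begin{proof}
We drop $c$ from the notation. Let $\mathcal P$ be the set of pairs $(\tau,\tau')$ with $\tau<\tau'$ and $D(\tau)\le D(\tau')$. For such a pair, $f=v(\cdot;\tau)-v(\cdot;\tau')$ has only simple zeros, $f(c)=0<f'(c)$, and $f(D(\tau))\le0$. Let $n(\tau,\tau')$ be the number of zeros of $f$ in $(c,D(\tau)]$ at which $f'<0$. Such a zero cannot leave through the right endpoint, because $f(D(\tau))\le0$ throughout $\mathcal P$. So $n$ is locally constant on $\mathcal P$.

Suppose that $\mu_2(\tau_0)<0$, and put $v_0=v(\cdot;\tau_0)$. Then $-w$ takes the signs $+,-,+$ in this order on $(c,D(\tau_0))$. Hence $n\ge2$ for every pair in $\mathcal P$ formed by $\tau_0$ and a nearby value.

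Under the first hypothesis it follows that $n(\tau,\tau_0)\ge2$ for all $\tau<\tau_0$. Take maxima over $[c,D(\tau_0)]$ and put $K=\max|v_0'|$. If $-\tau$ is large, Lemma \ref{basic}(ii) gives $|v'(t;\tau)|>K$ at all points of this interval where $0\le v(t;\tau)\le\max v_0$. Thus $v'(t;\tau)<-K$ at the first zero of $f$ after $c$, and this inequality persists up to $D(\tau)$. So $n=1$, a contradiction.

Under the second hypothesis, $n(\tau_0,\tau')\ge2$ for all $\tau'>\tau_0$. But $f\to v_0$ in $C^1[c,D(\tau_0)]$ as $\tau'\to\infty$, so $n=1$ for large $\tau'$. This is again a contradiction.
\end{proof}

Our task is now to describe the closed set
\[
 \Gamma=\{(c,\tau):\mu_2(c,\tau)=0\}.
\]
For any $(c,\tau)$, define on $(c,d)$
\[
 \theta=\frac wv,\qquad m=vw'-v'w=v^2\theta',\qquad q=\frac m{v^{p+1}} .
\]
The equations for $v$ and $w$ give
\begin{equation}\label{m}
 m'=-(p-1)v^{p+1}\theta .
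\end{equation}
Hence $v^{p+1}q'=-(p-1)v^{p+1}\theta-(p+1)mv'/v$. When we differentiate this, the terms containing $v^pv'\theta$ cancel, and we get
\begin{equation}\label{q}
 (v^{p+1}q')'=(p+1)E\theta'=(p+1)Ev^{p-1}q .
\end{equation}
If $\mu_2\ge0$, then $w$ changes sign exactly once, from $-$ to $+$, while $m(c)=0$ and $m(d)\ge0$. By \eqref{m},
\begin{equation}\label{mpos}
 \mu_2\ge0\quad\Longrightarrow\quad m>0\ \text{ on }(c,d).
\end{equation}

Let $(c,\tau)\in\Gamma$. Then $\theta$ is continuous on $[c,d]$ and increases from $\theta(c)=-1$ to $\theta(d)>0$. Moreover $m=O(v^{p+2})$ at both endpoints. Put
\[
 M(t)=-\int_c^tm\theta\theta',\qquad F=\frac{p+1}{2p(p-1)}\,m^{\frac{2p}{p+1}},\qquad Q=q^{\frac{p+3}{p+1}} .
\]
By \eqref{m} we have $QF'=-m^2\theta/v^2=M'$. Therefore
\begin{equation}\label{Y}
 Y:=\frac{p+1}{2p(p-1)}\,\frac{m^3}{v^{p+3}}-M=FQ-M=\int_c^tFQ',\qquad Y(d)=-M(d).
\end{equation}

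\begin{lemma}\label{uni}
Let $(c,\tau)\in\Gamma$. Then $c<t_0<d$ and $E(t_0)<0$. There is $t_1\in(c,d)$ such that $q$ and $Y$ are strictly increasing on $(c,t_1)$ and strictly decreasing on $(t_1,d)$.
\end{lemma}

\begin{proof}
The function $X=v^{p+1}q'$ tends to $0$ at $c$ and at $d$, and $E$ is positive at these points. Since $\theta'>0$, \eqref{q} shows that $E$ is negative somewhere in $(c,d)$. By \eqref{gprop} and \eqref{E}, it follows that $c<t_0<d$, that $E(t_0)<0$, and that $E$ has the signs $+,-,+$ on three consecutive intervals. So $X$ increases from $0$, then decreases, and then increases to $0$. It therefore has exactly one zero $t_1$ in $(c,d)$, where it changes from $+$ to $-$. The claim for $Y$ follows from \eqref{Y}.
\end{proof}

We next consider the following functions of $(c,\tau)$:
\begin{gather*}
 P=v'(c)^2=e^{-2\tau},\qquad R=v'(D)^2,\\
 I=\int_c^D\Bigl(v'^2-gv^2-\frac{2v^{p+1}}{p+1}\Bigr)dt=\frac{p-1}{p+1}\int_c^Dv^{p+1}dt .
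\end{gather*}
Differentiating the first expression for $I$ and using \eqref{v}, we find
\begin{equation}\label{I}
 I_\tau=-RD_\tau,\qquad I_c=P-RD_c .
\end{equation}
The functions $R$ and $D$ are analytic, so $I_{\tau c}=I_{c\tau}$, that is,
\begin{equation}\label{sympl}
 P_\tau=R_\tau D_c-R_cD_\tau .
\end{equation}
For a smooth function $\Phi(t)$, integrating the derivative of $\Phi E-\Phi'vv'+\frac12\Phi''v^2$ gives the Poho\v{z}aev identity
\begin{equation}\label{Poh}
 \Phi(D)R-\Phi(c)P=\int_c^D\Bigl[\Bigl(\frac{\Phi'''}2+2g\Phi'+g'\Phi\Bigr)v^2+\frac{p+3}{p+1}\Phi'v^{p+1}\Bigr]dt .
\end{equation}

\begin{lemma}\label{fold}
On $\Gamma$ we have $R_\tau>0$, $D_c<0$ and $\theta(d)RD_{\tau\tau}=2pM(d)$.
\end{lemma}

\begin{proof}
Since $D_\tau=0$, we have $R_\tau=2v'(d)w'(d)=2\theta(d)R>0$. Then \eqref{sympl} gives $D_c=-2P/R_\tau<0$. From $\mathcal Lw_2=-p(p-1)v^{p-2}w^2$ and \eqref{m} we get $(ww_2'-w'w_2)'=p\theta^2m'$. Integration by parts yields
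\begin{equation}\label{W2}
 ww_2'-w'w_2=p\theta^2m+2pM .
\end{equation}
Evaluate this at $d$ and use \eqref{bc}.
\end{proof}

\begin{proposition}\label{cusp}
At every point of $\Gamma$ where $D_{\tau\tau}=0$, we have
\[
 D_{\tau\tau\tau}>0\qquad\text{and}\qquad D_{c\tau}>0 .
\]
\end{proposition}

\begin{proof}
By Lemma \ref{fold}, $M(d)=0$. Since $M$ increases while $\theta<0$ and decreases afterwards, $M>0$ on $(c,d)$. Also $Y(c)=Y(d)=0$, so $Y>0$ on $(c,d)$ by Lemma \ref{uni}.

We use $\theta\in[-1,\theta(d)]$ as the independent variable. Then
\[
 M_\theta=-m\theta,\qquad m_\theta=-(p-1)\frac{v^{p+3}\theta}{m}.
\]
By \eqref{bc}, $\zeta=w_2/v$ is continuous on the closed interval, and it is smooth inside. Identity \eqref{W2} reads
\begin{equation}\label{zeta}
 \theta\zeta_\theta-\zeta=p\theta^2+\frac{2pM}{m}.
\end{equation}
Differentiating and dividing by $\theta$, we obtain
\begin{equation}\label{key}
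 \zeta_{\theta\theta}=2p(p-1)\frac{Mv^{p+3}}{m^3}=(p+1)\frac{M}{M+Y},\qquad\text{so that}\quad 0<\zeta_{\theta\theta}<p+1 .
\end{equation}
In particular $\zeta_\theta$ is bounded. The two inequalities in \eqref{key} will give the two assertions.

From $\mathcal Lw_3=-3p(p-1)v^{p-2}ww_2-p(p-1)(p-2)v^{p-3}w^3$ we get
\[
 (ww_3'-w'w_3)'=p\bigl(3\theta\zeta+(p-2)\theta^3\bigr)m' .
\]
We integrate this, using \eqref{bc}, \eqref{zeta} and the vanishing of $m$ and $M$ at both endpoints:
\begin{align*}
 \theta(d)RD_{\tau\tau\tau}
 &=-3p\int m\bigl(\zeta+\theta\zeta_\theta+(p-2)\theta^2\bigr)\,d\theta\\
 &=6p\int\bigl(M_\theta(\zeta_\theta-\theta)+pM\bigr)\,d\theta
 =6p\int M\,(p+1-\zeta_{\theta\theta})\,d\theta>0 .
\end{align*}

For the second assertion, choose constants $k_0$, $k_1$ so that
\[
 \Omega=2\zeta+2\theta^2+2k_1\theta+k_0
\]
vanishes at both endpoints. By \eqref{key}, $\Omega$ is strictly convex in $\theta$, hence negative inside. Let $\Lambda$ be the operator $\partial_\tau^2+k_1\partial_\tau+k_0$, evaluated at our point. Since $D_\tau=D_{\tau\tau}=0$ there,
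\[
 \Lambda(v^2)=v^2\Omega,\qquad \Lambda P=P\,\Omega|_{t=c}=0,\qquad \Lambda R=R\,\Omega|_{t=d}=0,
\]
and $\Lambda I=k_0I$ by \eqref{I}. With $\Phi(t)=t$, identity \eqref{Poh} is
\[
 DR-cP=\int_c^D(tg'+2g)v^2\,dt+\frac{p+3}{p-1}I .
\]
Applying $\Lambda$ gives
\[
 0=\int_c^d(tg'+2g)v^2\Omega\,dt+\frac{p+3}{p-1}k_0I .
\]
The integral is positive by \eqref{gprop}, so $k_0<0$. Finally we differentiate \eqref{sympl} in $\tau$. Using $\Lambda P=\Lambda R=0$ and $P_\tau=D_cR_\tau$, we obtain
\[
 R_\tau D_{c\tau}=P_{\tau\tau}-D_cR_{\tau\tau}=-k_0(P-D_cR).
\]
Since $R_\tau>0$ and $D_c<0$, this proves $D_{c\tau}>0$.
\end{proof}

To show that $\Gamma$ is connected, we have to study it as $c\to-\infty$, that is, as $a\to0$. For $\varepsilon\ge0$, let $V_\varepsilon$ solve the limit problem
\begin{equation}\label{limit}
 \left\{
 \begin{array}{l}
 V''-\dfrac{\nu(\nu+1)}{s^2}V+\varepsilon|V|^{p-1}V=0,\quad -1<s<0,\\[2ex]
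 V(-1)=0,\quad V'(-1)=1 .
 \end{array}\right.
\end{equation}
Put $\beta=2/(p-1)$, and note that $\nu=\beta\sigma/(\sigma-1)>\beta$. Suppose that $V_\varepsilon>0$ on $(-1,0)$. We call $V_\varepsilon$ \emph{slow} if $V_\varepsilon\sim C|s|^{-k}$ as $s\to0$, with $C>0$ and $k\in\{\beta,\nu\}$. We call it \emph{fast} if $\varepsilon>0$, $V_\varepsilon\sim C|s|^{\nu+1}$ with $C>0$, and $sV_\varepsilon'/V_\varepsilon\to\nu+1$.

\begin{lemma}\label{phase}
If $V_\varepsilon>0$ on $(-1,0)$, then it is slow or fast. If $V_\varepsilon$ is fast and $\varepsilon'\ge\varepsilon$, then $V_{\varepsilon'}$ is not slow.
\end{lemma}

\begin{proof}
The solution $V_0=(|s|^{-\nu}-|s|^{\nu+1})/(2\nu+1)$ is slow. For $\varepsilon>0$ we use the Emden-Fowler variables $x=-\log|s|$ and $Z=\varepsilon^{1/(p-1)}|s|^\beta V_\varepsilon$. Then
\[
 Z''+(2\beta+1)Z'-\eta Z+Z^p=0,\qquad Z(0)=0,\quad Z'(0)=\varepsilon^{1/(p-1)},
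\]
where $\eta=\nu(\nu+1)-\beta(\beta+1)>0$. The function $H=Z'^2-\eta Z^2+\frac2{p+1}Z^{p+1}$ is strictly decreasing, so the orbit $(Z,Z')$ is bounded and converges to an equilibrium. If the limit is $(\eta^{1/(p-1)},0)$, then $V_\varepsilon$ is slow. Otherwise the limit is the saddle $(0,0)$, whose stable eigenvalue is $-(\nu+1+\beta)$, and $V_\varepsilon$ is fast.

Let $V_\varepsilon$ be fast. Then $H>0$, so $Z^{p-1}>\eta$ and $Z''<0$ at each critical point of $Z$. Thus the orbit meets the $Z$-axis exactly once, transversally, and to the right of $(\eta^{1/(p-1)},0)$. Together with the segment $\{0\}\times[0,\varepsilon^{1/(p-1)}]$, it forms a Jordan curve around this equilibrium. The orbit belonging to $\varepsilon'>\varepsilon$ starts outside the curve and cannot meet it while $Z>0$. So $V_{\varepsilon'}$ is not slow.
\end{proof}

\begin{lemma}\label{hole}
Let $(c_n,\tau_n)\in\Gamma$ and $c_n\to-\infty$. Then $\varepsilon_n=|c_n|^{p+1}e^{-(p-1)\tau_n}$ is bounded. If $\varepsilon_n\to\varepsilon$, then $V_\varepsilon>0$ on $(-1,0)$, and the following hold for large $n$.
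\begin{enumerate}
\item[(i)] If $V_\varepsilon$ is slow, then $D_{\tau\tau}(c_n,\tau_n)>0$. Moreover, the energy of $v(\cdot;c_n,\tau_n)$ is negative on $[|c_n|s_0,t_0]$, where $s_0\in(-1,0)$ is independent of $n$.
\item[(ii)] If $V_\varepsilon$ is fast, then $D_{\tau\tau}(c_n,\tau_n)<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A subscript $n$ refers to the point $(c_n,\tau_n)$. The function
\[
 s\mapsto e^{\tau_n}|c_n|^{-1}v_n(|c_n|s)
\]
solves \eqref{limit} with $\varepsilon_n$ in place of $\varepsilon$ and with $c_n^2g(|c_n|s)$ in place of $-\nu(\nu+1)/s^2$. By \eqref{g}, these coefficients converge to $-\nu(\nu+1)/s^2$ locally uniformly on $[-1,0)$. The first zero $d_n/|c_n|$ tends to $0$, because $d_n>t_0$. If $\varepsilon_n\to\infty$ along a subsequence, the rescaling in the proof of Lemma \ref{basic}(ii) would make this zero tend to $-1$. So $\varepsilon_n$ is bounded.

Let $\varepsilon_n\to\varepsilon$. Then $v_n$ and $w_n$, both rescaled as above, converge in $C^1_{\rm loc}[-1,0)$ to $V=V_\varepsilon$ and to the solution $W$ of the linearization of \eqref{limit} with $W(-1)=0$, $W'(-1)=-1$. The function $V$ is nonnegative, hence positive on $(-1,0)$. Put
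\[
 \Theta=\frac WV,\qquad \hat m=-(p-1)\int_{-1}^sV^{p+1}\Theta,\qquad \hat M=-\int_{-1}^s\frac{\hat m^2\Theta}{V^2},
\]
and define $\hat q,\hat F,\hat Q,\hat Y$ from $V,\hat m,\hat M$ by the same formulas as before. Again $\hat Y=\int_{-1}^s\hat F\hat Q'$. We have $\theta_n(|c_n|s)\to\Theta(s)$ locally uniformly on $[-1,0)$. With $K_n=|c_n|e^{-\tau_n}$, it follows from \eqref{m} that, at $t=|c_n|s$,
\[
 \frac{m_n}{|c_n|K_n^{p+1}}\to\hat m,\qquad \frac{q_n}{|c_n|}\to\hat q,\qquad
 \frac{M_n}{|c_n|^3K_n^{2p}}\to\hat M,\qquad \frac{Y_n}{|c_n|^3K_n^{2p}}\to\hat Y .
\]
In particular $\Theta\ge-1$ is nondecreasing, $\hat m\ge0$, and $V^2\Theta'=\varepsilon\hat m$.

(i) Let $V$ be slow. Since $\beta(p+1)>1$, $V^{p+1}$ is not integrable near $0$. So $\hat m\ge0$ forces $\Theta\le0$. Hence $\hat m$ and $\hat F$ are positive and nondecreasing, and
\[
 \hat q(s)\le(p-1)V(s)^{-p-1}\int_{-1}^sV^{p+1}=O(|s|).
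\]
Thus $\hat Q$ tends to $0$ at both ends of $(-1,0)$. By Lemma \ref{uni} and pointwise convergence, there is $s_1\in(-1,0)$ such that $\hat Q$ is nondecreasing before $s_1$ and nonincreasing after it. In the identity
\[
 \hat Y(s)=\int_{-1}^s\bigl(\hat F-\hat F(s_1)\bigr)\hat Q'+\hat F(s_1)\hat Q(s),
\]
the integrand is nonpositive and does not vanish identically near $-1$. The last term tends to $0$ as $s\to0$. So $\hat Y$ is negative somewhere, and the same is true of $Y_n$ for large $n$. Lemma \ref{uni} now gives $M_n(d_n)=-Y_n(d_n)>0$, and $D_{\tau\tau}>0$ by Lemma \ref{fold}.

The energy of $V$ has derivative $-2\nu(\nu+1)|s|^{-3}V^2$, which is not integrable near $0$. So it is negative at some $s_0$. It is the pointwise limit of $e^{2\tau_n}E_n(|c_n|s)$, and $E_n$ decreases up to $t_0$. This proves the rest of (i).

(ii) Let $V$ be fast. By scale invariance, $S=sV'+\beta V$ solves the linearized equation. Evaluation at $s=-1$ gives $W'S-WS'=1$, so $(W/S)'=S^{-2}$ near $0$. Since $S/V\to\nu+1+\beta$, we get $\Theta\sim C|s|^{-2\nu-1}$ with $C>0$. Thus $\hat m$ is eventually decreasing. Its limit is positive, for otherwise $\Theta'=\varepsilon\hat m/V^2=o(|s|^{-2\nu-2})$. Consequently
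\[
 \varepsilon\hat M(s)=-\int_{-1}^s\hat m\Theta\Theta'\to-\infty\qquad(s\to0).
\]
For large $n$ there is therefore a point at which $\theta_n>0$ and $M_n<0$. Beyond this point $M_n$ decreases. So $M_n(d_n)<0$, and $D_{\tau\tau}<0$ by Lemma \ref{fold}.
\end{proof}

\begin{proposition}\label{Gamma}
There are a point $(c_*,\tau_*)$ and real analytic functions $\tau_1<\tau_2$ on $(-\infty,c_*)$, both tending to $\tau_*$ as $c\to c_*$, such that $\Gamma$ consists of this point and the graphs of $\tau_1$ and $\tau_2$. We have $D_{\tau\tau}<0$ on the first graph and $D_{\tau\tau}>0$ on the second. Moreover, $\mu_2<0$ if and only if $c<c_*$ and $\tau_1(c)<\tau<\tau_2(c)$.
\end{proposition}

\begin{proof}
If $\Gamma$ were empty, Lemma \ref{basic}(ii) and \eqref{sign} would give $D_\tau>0$ everywhere, contrary to Theorem C. On $\Gamma$ we have $c<t_0$ and $E(t_0)<0$. So Lemma \ref{basic}(ii) shows that $\Gamma\cap\{c\ge c_0\}$ is compact for every $c_0<0$.

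By \eqref{sign}, $\Gamma$ coincides near each of its points with the zero set of $D_\tau$. By Proposition \ref{cusp}, the gradient of $D_\tau$ does not vanish on $\Gamma$. Hence $\Gamma$ is a one-dimensional analytic manifold. The critical points of the coordinate $c$ on $\Gamma$ are the points where $D_{\tau\tau}=0$. Near such a point $\Gamma$ is a graph $c=C(\tau)$, and at the point itself
\[
 C'=0,\qquad C''=-D_{\tau\tau\tau}/D_{c\tau}<0 .
\]
So every critical point is a strict local maximum. In particular, no component of $\Gamma$ is a closed curve. By the compactness above, $c\to-\infty$ at both ends of each component. Each component therefore has exactly one critical point $(c_*,\tau_*)$, and consists of this point and two graphs $\tau_1<\tau_2$ over $(-\infty,c_*)$. The signs of $D_{\tau\tau}$ on these graphs follow from $C'=0$ and $D_{\tau\tau\tau}>0$ at the critical point.

Suppose that there are at least two components. Choose $c_n\to-\infty$ avoiding the countably many critical values. For large $n$, the function $\mu_2(c_n,\cdot)$ has finitely many zeros, and at least four. By \eqref{sign}, it changes sign at each zero in the direction given by $D_{\tau\tau}$. So the signs of $D_{\tau\tau}$ at consecutive zeros alternate, and there are zeros $\tau_n'<\tau_n$ with
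\[
 D_{\tau\tau}(c_n,\tau_n')>0>D_{\tau\tau}(c_n,\tau_n).
\]
The corresponding numbers in Lemma \ref{hole} satisfy $\varepsilon_n'>\varepsilon_n$. Along a subsequence they converge to limits $\varepsilon'\ge\varepsilon$. By Lemma \ref{hole}, $V_\varepsilon$ is fast and $V_{\varepsilon'}$ is slow, which contradicts Lemma \ref{phase}. Hence $\Gamma$ is connected.

The last assertion holds because $\mu_2>0$ for large $\tau$ and $\mu_2$ changes sign across each graph.
\end{proof}

We also need a fact about the ball. By Miyamoto and Naito \cite[Theorem 1.1]{MN}, the equation in \eqref{B} has exactly one solution which tends to $\infty$ as $r\to0$. They also prove that the regular solutions converge to it in $C^2_{\rm loc}(0,r_1]$, for some $r_1>0$, as $u(0)\to\infty$. By continuous dependence, its first zero is the limit of the first zeros of the regular solutions, and so it is at least $\underline b$.

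Now let $u$ be any solution which is positive on $(0,b)$ and vanishes at $b$. It is a positive concave function of $r^{2-N}$ on a half-line, hence monotone. If it is bounded, it solves \eqref{B}; otherwise it is the singular solution. In both cases
\begin{equation}\label{ball}
 b\ge\underline b .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
For $c=T(a)<c_*$, put
\[
 d_+(c)=D(c,\tau_1(c)),\qquad d_-(c)=D(c,\tau_2(c)),\qquad b_\pm(a)=T^{-1}(d_\pm(c)).
\]
Put also $a_*=T^{-1}(c_*)$ and $b_*=T^{-1}(D(c_*,\tau_*))$. Lemma \ref{uni} gives $a_*<r_0<b_*$. The functions $b_\pm$ are analytic and tend to $b_*$ as $a\to a_*$. By Lemma \ref{fold}, $d_\pm'=D_c<0$, so $b_\pm'<0$.

Let $c\ge c_*$. Then $\mu_2>0$ and $D_\tau>0$, except at $(c_*,\tau_*)$. So $D(c,\cdot)$ is a bijection from $\mathbb{R}$ onto $(c,\overline d(c))$.

Let $c<c_*$. Then $D(c,\cdot)$ increases strictly from $c$ to $d_+$ on $(-\infty,\tau_1]$, and from $d_-$ to $\overline d(c)$ on $[\tau_2,\infty)$. By Lemma \ref{record}, its maximum over $(-\infty,\tau_2]$ is not attained in $(\tau_1,\tau_2)$. Nor is it attained at $\tau_2$, which is a strict local minimum point. So it is attained only at $\tau_1$. In the same way, the minimum over $[\tau_1,\infty)$ is attained only at $\tau_2$. Thus
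\[
 d_-(c)<D(c,\tau)<d_+(c)\qquad\text{for }\tau_1(c)<\tau<\tau_2(c).
\]
Counting the roots of $D(c,\tau)=T(b)$ in the three intervals, and reading the sign of $\mu_2$ from Proposition \ref{Gamma}, we obtain (i)--(iii).

It remains to find the limits $b_\pm(0+)$, which exist by monotonicity. Since $b_+(a)<\overline b(a)$, we have $b_+(0+)\le j$. Theorem C applies to every $b\in(\underline b,j)$, so (i) gives $b_+(0+)=j$ and $b_0:=b_-(0+)\le\underline b$.

To prove $b_0\ge\underline b$, let $c_n\to-\infty$ and $v_n=v(\cdot;c_n,\tau_2(c_n))$. Here $D_{\tau\tau}>0$, so case (i) of Lemma \ref{hole} holds along a subsequence. The negativity of the energy shows that $\kappa_n=v_n(t_0)$ is bounded and that
\[
 \frac{|v_n'|}{v_n}\le\sqrt{-g}\le\frac{\sqrt{\nu(\nu+1)}}{|t|}\qquad\text{on }[|c_n|s_0,t_0].
\]
Along a further subsequence, $\kappa_n\to\kappa\ge0$ and $v_n/\kappa_n\to y$ in $C^1_{\rm loc}(-\infty,0)$. The limit is positive on $(-\infty,T(b_0))$, vanishes at $T(b_0)$, and satisfies
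\[
 y''+gy+\kappa^{p-1}y^p=0,\qquad y=o(|t|^{\nu+1})\quad(t\to-\infty).
\]
If $\kappa>0$, then \eqref{ball} applies to $\kappa r^{-\alpha}y$ and gives $b_0\ge\underline b$. If $\kappa=0$, then $r^{-\alpha}y$ solves \eqref{lin} and is $o(r^{2-N})$ as $r\to0$. It is then regular at the origin, so $b_0=j$, which is impossible since $b_0\le\underline b<j$. Hence $b_0=\underline b$.
\end{proof}

\section{Proof of Theorem \ref{explicit}}

The substitution $y=r^\alpha\phi$ turns \eqref{lin} into $y''+gy=0$. The initial conditions for $\phi_\rho^\pm$ become $y'/y=\pm\sqrt{-g}$ at $t=T(\rho)$.

Fix $(c,\tau)\in\Gamma$, and let $a$, $b$ be the radii with $c=T(a)$, $d=T(b)$. Let $y_1$, $y_2$ solve $y''+gy=0$ with
\[
 y_1(c)=0,\quad y_1'(c)=1,\qquad y_2(d)=0,\quad y_2'(d)=-1 .
\]
Both are positive on $(c,d)$, since $d<\overline d(c)$. Put $\Phi=y_1y_2$. Then $\Phi'(c)>0>\Phi'(d)$.

\begin{lemma}\label{signs}
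There are $t'<t''$ in $(c,d)$ with $\Phi'(t')<0<\Phi'(t'')$.
\end{lemma}

\begin{proof}
We have $\Phi'''+4g\Phi'+2g'\Phi=0$ and $\Phi(c)=\Phi(d)=0$. Use \eqref{Poh} and its derivative in $\tau$, with $\Phi$ kept fixed. Since $D_\tau=0$, we get
\[
 \int_c^d\Phi'v^{p+1}\,dt=\int_c^d\Phi'v^{p+1}\theta\,dt=0 .
\]
If the lemma were false, there would be $\bar t$ with $\Phi'\ge0$ on $(c,\bar t)$ and $\Phi'\le0$ on $(\bar t,d)$. As $\theta$ is strictly increasing, this would give $\int_c^d\Phi'v^{p+1}(\theta-\theta(\bar t))\,dt<0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
The functions $e_i=y_i'^2+gy_i^2$ satisfy $e_i'=g'y_i^2$, so they decrease before $t_0$ and increase after it. Also $e_1>0$ at $c$ and at $\overline d(c)$. A direct computation gives
\[
 \Bigl(\frac{\Phi'}{y_1^2}\Bigr)'=-\frac{2e_1y_2}{y_1^3}.
\]
By Lemma \ref{signs}, $e_1$ is negative somewhere. So $\{e_1<0\}$ is an interval $(t_-,t_+)$ containing $t_0$. On $(c,d)$, the function $\Phi'/y_1^2$ increases in this interval and decreases outside it. Since $\Phi'(d)<0$, Lemma \ref{signs} forces
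\begin{equation}\label{pm}
 c<t_-<t_+<d,\qquad \Phi'(t_-)<0<\Phi'(t_+).
\end{equation}

On $(c,t_-]$ we have $y_1'^2\ge-gy_1^2>0$, so $y_1'>0$ there. On $(t_-,t_+)$ we have $(y_1'/y_1)'=-e_1/y_1^2>0$. Hence $y_1'/y_1=\sqrt{-g}>0$ at $t_-$ and at $t_+$. This means that $\rho_1=T^{-1}(t_-)$ and $\rho_2=T^{-1}(t_+)$ are roots of $\hat a(\rho)=a$. There are no others, because every root gives a zero of $e_1$.

Since $\Phi'/\Phi=y_1'/y_1+y_2'/y_2$, \eqref{pm} says that $y_2'/y_2<-\sqrt{-g}$ at $t_-$ and $y_2'/y_2>-\sqrt{-g}$ at $t_+$. By Sturm's separation theorem,
\begin{equation}\label{encl}
 \hat b(\rho_2)<b<\hat b(\rho_1).
\end{equation}
In the same way, $e_1(t_0)<0$ gives $y_1'/y_1<\sqrt{-g}$ at $t_0$, and so $a<\hat a(r_0)$. At the zero of $\Phi'$ in $(t_-,t_+)$ we have $e_2/y_2^2=e_1/y_1^2<0$. Hence $e_2(t_0)<0$, so $y_2'/y_2>-\sqrt{-g}$ at $t_0$ and $b>\hat b(r_0)$.

These inequalities hold at every point of $\Gamma$, that is, for $b=b_\pm(a)$ and for $(a,b)=(a_*,b_*)$. This proves the theorem.
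\end{proof}

\begin{remark}\label{compare}
Since $a_*<r_0<b_*$, Theorem \ref{main} contains the super-critical part of Theorem A. Next, the step from \eqref{pm} to \eqref{encl} can be reversed. So Theorems \ref{main} and \ref{explicit} give uniqueness in every annulus for which $\Phi'$ changes sign only once. Up to a positive factor, $\Phi'$ is the function $H$ in the criterion of Shioji and Watanabe \cite[Proposition 4.2]{STW}. Theorem B is proved in \cite{STW} by checking exactly this sign condition, so its annuli are covered.
\end{remark}

\section{Proof of Theorem \ref{largep}}

In this section $N$ is fixed and $p\to\infty$. Put $\delta=\sqrt{L-r_0^2}=r_0/\sqrt{\sigma-1}$. Then
\[
 \sigma\to N-1,\qquad r_0\sim(N-2)\sqrt{\frac2p},\qquad \delta\sim\sqrt{\frac{2(N-2)}p},\qquad \alpha+r_0^2=o(\delta).
\]

\begin{lemma}\label{zero}
Fix $k>0$. Let $\phi$ solve \eqref{lin} with $\phi(\rho)=1$, where $\rho\sim r_0$ and $\rho\phi'(\rho)\sim k\delta$. For large $p$, $\phi$ has a largest zero $a$ in $(0,\rho)$, and $(N-2)(a/r_0)^{N-2}\sim k\delta$.
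\end{lemma}

\begin{proof}
As $r$ decreases from $\rho$, and as long as $\phi>0$, the quantity $r^{N-1}\phi'$ increases. So $\phi\le1$ there, and
\[
 r^{N-1}\phi'(r)=\rho^{N-1}\phi'(\rho)+O(\rho^N)=(1+o(1))k\delta\rho^{N-2}
\]
uniformly. Integration shows that the zero exists and that $(1+o(1))k\delta\bigl((\rho/a)^{N-2}-1\bigr)=N-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{largep}]
Lemma \ref{zero} with $k=1$ gives the formula for $\hat a(r_0)$. By Theorem \ref{explicit}, it suffices to prove that
\begin{equation}\label{goal}
 \liminf_{p\to\infty}\frac{a_*}{\hat a(r_0)}\ge k^{1/(N-2)}\qquad\text{for every }k\in(0,1).
\end{equation}
We do this by constructing a solution with $\mu_2<0$.

Let $\omega=\sqrt{-g(t_0)}=r_0^{\sigma-1}\delta$ and $\ell=p^{-3/4}$, and use the variable
\[
 x=\omega(t-t_0)=\frac{\delta}{\sigma-1}\bigl(1-(r_0/r)^{\sigma-1}\bigr).
\]
Uniformly for $|x|\le\ell$, we have $r/r_0\to1$ and
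\[
 G:=\frac{g}{\omega^2}=\Bigl(\frac r{r_0}\Bigr)^{2\sigma-2}\Bigl((\sigma-1)\frac{r^2}{r_0^2}-\sigma\Bigr)\to-1 .
\]
Let $v$ solve \eqref{v} with $v(t_0)=\bigl(\frac{p+1}2k^2\omega^2\bigr)^{1/(p-1)}$ and $v'(t_0)=0$. Then $f(x)=v(t)/v(t_0)$ satisfies
\[
 f''+Gf+\frac{p+1}2k^2|f|^{p-1}f=0,\qquad f(0)=1,\quad f'(0)=0 .
\]
Its energy $\mathcal E=f'^2+Gf^2+k^2|f|^{p+1}$ satisfies $\mathcal E(0)=k^2-1$ and $\mathcal E'=G'f^2$. By \eqref{gprop}, the total variation of $G$ on $[-\ell,\ell]$ tends to $0$. So $f'$ stays bounded as long as $|f|\le2$. It follows that, uniformly on $[-\ell,\ell]$,
\begin{equation}\label{f}
 f\to1,\qquad \mathcal E\to k^2-1,\qquad f'^2=k^2(1-f^{p+1})+o(1).
\end{equation}

Put $\xi=(p+1)x$ and $h(\xi)=(p+1)\log f(x)$. Then $h(0)=h'(0)=0$ and
\[
 h''=-\frac{k^2}{2f^2}e^h+O(1/p),\qquad |\xi|\le(p+1)\ell .
\]
Hence $h\to-2\log\cosh(k\xi/2)$ in $C^1_{\rm loc}(\mathbb{R})$. Also $h''\le C/p$ on an interval of length $O(p^{1/4})$. So there is $c_0>0$ such that, for large $p$, we have $h'\le-c_0$ for $\xi\ge1$ and $h'\ge c_0$ for $\xi\le-1$. Together with \eqref{f}, this gives
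\begin{equation}\label{decay}
 f^{p+1}\le Ce^{-c_0|\xi|}\ \text{ for }|x|\le\ell,\qquad \frac{f'(-\ell)}{f(-\ell)}\to k .
\end{equation}

Let $\rho$ be the radius corresponding to $x=-\ell$, and let $u=r^{-\alpha}v$. Then $\rho\sim r_0$ and $\rho u'(\rho)/u(\rho)\sim k\delta$. By Sturm's comparison theorem and Lemma \ref{zero}, $u$ has a largest zero $a$ in $(0,\rho)$, and
\begin{equation}\label{lower}
 a\ge\bigl(k^{1/(N-2)}+o(1)\bigr)\hat a(r_0).
\end{equation}
Thus $v=v(\cdot;c,\tau)$ with $c=T(a)$ and some $\tau$, and the interval $|x|\le\ell$ lies inside $(c,d)$.

Suppose that $\mu_2(c,\tau)\ge0$. By \eqref{mpos} and \eqref{q}, $q$ is a positive solution of $(f^{p+1}q_x)_x=(p+1)\mathcal Ef^{p-1}q$ on $[-\ell,\ell]$. For $\varphi\in H_0^1(-\ell,\ell)$, multiplying by $\varphi^2/q$ and integrating gives
\[
 \int f^{p+1}\varphi_x^2\,dx+(p+1)\int\mathcal Ef^{p-1}\varphi^2\,dx
 =\int f^{p+1}\Bigl(\varphi_x-\frac{q_x}{q}\varphi\Bigr)^2dx\ge0 .
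\]
Take $\varphi=\min\{1,2-2|x|/\ell\}$. By \eqref{decay}, the first term on the left is $O(p^{3/4}e^{-c_0p^{1/4}/2})$. By dominated convergence, the second tends to
\[
 (k^2-1)\int_{\mathbb{R}}\frac{d\xi}{\cosh^2(k\xi/2)}<0 .
\]
This is a contradiction for large $p$. Hence $\mu_2(c,\tau)<0$, and $a<a_*$ by Proposition \ref{Gamma}. Now \eqref{goal} follows from \eqref{lower}.
\end{proof}

\bigskip
\begin{center}
 {\sc Appendix}
\end{center}
\medskip

\begin{proof}[Proof of Lemma \ref{basic}]
(i) On a compact interval in $(-\infty,0)$ we have $1+v^2+v'^2\le E+C$, where $C$ does not depend on $v$. By \eqref{E}, the derivative of $\log(E+C)$ is bounded there, uniformly in $v$. This gives global existence. Let $y$ solve $y''+gy=0$ with $y(c)=0$ and $y'(c)=1$. Its next zero is $\overline d(c)$, and Sturm's comparison theorem gives $D<\overline d(c)$.

(ii) As $\tau\to\infty$, we have $e^\tau v\to y$ in $C^1_{\rm loc}$. So $D\to\overline d(c)$, and $\mu_2$ tends to the second Dirichlet eigenvalue of $-d^2/dt^2-g$ on $(c,\overline d(c))$. This is positive, because the first one is $0$.

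As $\tau\to-\infty$, $E(c)=e^{-2\tau}\to\infty$. The estimate in (i) then gives $E\to\infty$ on compact sets. Put $h=e^{(p-1)\tau/(p+1)}$. The function $x\mapsto h^{-1}e^\tau v(c+hx)$ converges in $C^1_{\rm loc}$ to the periodic, sign-changing solution of $U''+|U|^{p-1}U=0$ with $U(0)=0$ and $U'(0)=1$. Hence $D-c=O(h)\to0$. All these limits are locally uniform in $c$.

(iii) Let $\mathcal X=\{f\in C^2[0,1]:f(0)=f(1)=0\}$ and $\chi(x)=x(1-x)$. The map $f\mapsto f/\chi$ is bounded and linear from $\mathcal X$ to $C[0,1]$. Therefore $f\mapsto f^p=\chi^p(f/\chi)^p$ is analytic on the open set where $\min(f/\chi)>0$, and this set contains $\tilde v$. The pair $(f,d)=(\tilde v,D)$ is a zero of the analytic map
\[
 \Bigl(f''+(d-c)^2\bigl(g(c+(d-c)x)f+f^p\bigr),\ f'(0)-(d-c)e^{-\tau}\Bigr)\in C[0,1]\times\mathbb{R}.
\]
Its derivative in $(f,d)$ is a Fredholm operator of index zero. Let $(\dot f,\dot d)$ be in the kernel. Then $\psi(t)=\dot f(x)-\dot d\,x\,v'(t)$, where $t=c+(d-c)x$, satisfies $\mathcal L\psi=0$ and $\psi(c)=\psi'(c)=0$. So $\psi=0$. Taking $x=1$ gives $\dot d=0$, and then $\dot f=0$. The analytic implicit function theorem completes the proof.
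\end{proof}

\begin{thebibliography}{9}

\bibitem{KT} Y. Kabeya and K. Tanaka,
Uniqueness of positive radial solutions of semilinear elliptic equations in $\mathbb{R}^N$ and S\'er\'e's non-degeneracy condition,
Comm. Partial Differential Equations {\bf 24} (1999), 563--598.

\bibitem{KLO} P. Korman, Y. Li and T. Ouyang,
An exact multiplicity result for a class of semilinear equations,
Comm. Partial Differential Equations {\bf 22} (1997), 661--684.

\bibitem{KL} M. K. Kwong and Y. Li,
Uniqueness of radial solutions of semilinear elliptic equations,
Trans. Amer. Math. Soc. {\bf 333} (1992), 339--363.

\bibitem{MN} Y. Miyamoto and Y. Naito,
Fundamental properties and asymptotic shapes of the singular and classical radial solutions for supercritical semilinear elliptic equations,
NoDEA Nonlinear Differential Equations Appl. {\bf 27} (2020), Paper No. 52.

\bibitem{NN} W.-M. Ni and R. D. Nussbaum,
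Uniqueness and nonuniqueness for positive radial solutions of $\Delta u+f(u,r)=0$,
Comm. Pure Appl. Math. {\bf 38} (1985), 67--108.

\bibitem{STW} N. Shioji, S. Tanaka and K. Watanabe,
Uniqueness and multiplicity of positive radial solutions to the super-critical Brezis-Nirenberg problem in an annulus,
arXiv:2501.15220.

\bibitem{SZ} L. Song and W. Zou,
On the number of positive radial solutions to nonlinear Schr\"odinger equations in $\mathbb{R}^3$,
arXiv:2612.48725.

\bibitem{YLC} R. Yao, Y. Li and H. Chen,
Uniqueness of positive radial solutions of a semilinear elliptic equation in an annulus,
Discrete Contin. Dyn. Syst. {\bf 39} (2019), 1585--1594.

\end{thebibliography}

\end{document}
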